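\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\eul}[1]{\ensuremath{\mathrm{Euler}(#1)}}
\newcommand{\seul}[1]{\ensuremath{\mathrm{SymEuler}(#1)}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\diff}{\mathbin{\triangle}}

\begin{document}

\title{Deciding the labels of Eulerian trails over finite groups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study undirected graphs whose edges are labeled in a monoid. The label of an Eulerian trail is the product of the labels that it meets, taken in order. Kim, McCarty and McFarland asked which labels can occur when the monoid is a group. We give an algorithmic answer for \emph{every finite group}: whether a given element occurs can be decided in nondeterministic logarithmic space. This follows from a structural theorem. In a $4$-regular graph, each label that occurs is attained by a trail whose difference with any prescribed Eulerian trail has bounded cutwidth. We then classify \emph{all finite monoids}, for labels that do not depend on the direction of traversal. The problem is in \NL{} when the idempotents are central, and \NP-complete otherwise. The proofs are elementary and do not use the theory of graph minors.
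\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring theme in graph theory and in automata theory is to constrain a routing problem algebraically. The edges of a graph receive labels in a monoid, and a walk is acceptable only when the product of its labels has a prescribed value. Parity conditions, ordering conditions and regular specifications are all of this kind. Once the monoid is fixed, one would like to know which products can be achieved, and whether they can be computed efficiently.

We consider this question for \emph{Eulerian trails} in undirected graphs. The existence of such a trail is easy to test, but its label depends on the order and on the direction in which the edges are traversed. Moreover, a rerouting argument may never discard an edge, since every edge contributes to the product. Kupferman and Vardi~\cite{KV} introduced Eulerian paths with regular constraints. They proved that the problem is \NP-complete in general and identified some tractable cases. Recently, Kim, McCarty and McFarland~\cite{KMM} characterized the group-labeled graphs in which all Eulerian trails between two given vertices have the same label. They left open the problem of understanding precisely which labels are possible, and pointed out that their result does not even determine the subgroup that these labels generate.

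We solve the algorithmic form of this problem for all finite groups. For each finite group $G$, deciding whether a $G$-labeled graph has an Eulerian trail with given ends and a given label is in \NL. Hence, the whole set of labels can be computed in polynomial time. Neither commutativity nor any connectivity hypothesis is required. Some restriction on the group is unavoidable: over $\mathbb{Z}$, with labels in binary, the case of a single vertex with loops is the \NP-complete partition problem. We then give a complete classification of finite monoids, in the setting where an edge has the same label in both directions. If the idempotents of the monoid are central, the problem is in \NL. For every other finite monoid, it is \NP-complete.

Several special cases were known. The algorithm of~\cite{KMM} distinguishes one label from several, in any group with a decidable word problem. When $G$ is abelian and opposite directions carry inverse labels, only the orientation of the edges matters. One then gets a group-constrained circulation problem, for which N\"agele, N\"obel, Santiago and Zenklusen~\cite{NNSZ} have a randomized polynomial-time algorithm. Asking for an Eulerian trail that meets a fixed number of marked edges in a given order amounts to the edge-disjoint paths problem in Eulerian graphs. That problem was solved by Robertson and Seymour~\cite{RS13}, and more simply by Kawarabayashi and Kobayashi~\cite{KK}. Among related results, Huynh~\cite{Huynh} finds vertex-disjoint paths with prescribed labels in a finite abelian group, and Eleftheriadis, McCarty, McFarland, Protopapas and Wollan~\cite{EMMPW} prove a structure theorem for full immersions in Eulerian graphs labeled by a finite group. We know of no earlier polynomial-time algorithm for the labels of Eulerian trails over an arbitrary finite group.

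Our algorithm fixes one Eulerian trail and looks for the desired one as a modification of it. We prove that a smallest modification has bounded cutwidth. It can therefore be guessed step by step, while storing a bounded number of positions on the fixed trail. This statement is in the spirit of the unique linkage theorem of Robertson and Seymour~\cite{RS21}, but we use neither that theorem nor grid minors. We work on the chord diagram of a trail, with the local transformations that go back to Kotzig~\cite{Kotzig}. The main tool is the classical pumping property of finite groups: every long product has a block of consecutive factors whose product is the identity. We apply it to several parts of a trail at once.

\smallskip

Section~\ref{sec:prelims} fixes the terminology and reduces the problem to vertices of degree four. Groups are treated in Section~\ref{sec:groups}, and monoids in Section~\ref{sec:monoids}.

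\section{Preliminaries}\label{sec:prelims}

This section defines our decision problems and the normal form in which we study them.

\subsection{Labeled graphs}

Graphs are finite and undirected. Loops and parallel edges are allowed. An edge consists of two \emph{half-edges} and has two orientations, called \emph{arcs}. The reverse of a walk $W$ is denoted by $\overline W$. A \emph{trail} is a walk, possibly empty, that uses no edge twice. It is \emph{Eulerian} when it uses every edge.

Let $M$ be a finite monoid. An \emph{$M$-labeling} of a graph is a map $\lambda$ from its arcs to $M$. The label $\lambda(W)$ of a walk is the product of the labels of its arcs, in order. The labeling is \emph{symmetric} when the two arcs of each edge have the same label. The problem \eul{M} takes as input an $M$-labeled graph, vertices $s,t$ and an element $m\in M$. It asks whether some Eulerian trail from $s$ to $t$ has label $m$. Its restriction to symmetric labelings is denoted by \seul{M}. The monoid is never part of the input.

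\smallskip
\noindent
{\bf Reversible labelings.} In~\cite{KMM}, opposite arcs carry inverse elements of a group. We do not impose this, and a weaker property will be enough. A labeling in a group is \emph{reversible} when $\lambda(W)=1$ implies $\lambda(\overline W)=1$ for every walk $W$. Any labeling $\lambda$ in a group $G$ can be refined to a reversible one. Indeed, the map
\begin{equation}\label{eq:rev}
  \mu(W)=\bigl(\lambda(W),\lambda(\overline W)^{-1}\bigr)
\end{equation}
is multiplicative, so it is a $(G\times G)$-labeling. It is reversible, and it determines $\lambda$.

\smallskip
\noindent
{\bf Two classical facts.} If a finite family of intervals of integers does not have $k$ pairwise disjoint members, then some set of fewer than $k$ integers meets all its members. We call this the \emph{piercing property}. We also use the Erd\H{o}s--Szekeres theorem: a sequence of more than $(k-1)^2$ distinct integers has a monotone subsequence of length $k$.

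\subsection{Networks and tours}

A \emph{network} is a connected graph with two distinguished vertices $s,t$ of degree one, in which all other vertices have degree four. The latter are called \emph{inner} vertices. A \emph{transition} at an inner vertex is one of the three partitions of its half-edges into two pairs. A choice of a transition at each inner vertex partitions the edges into a trail from $s$ to $t$ and some closed trails. Such a choice is a \emph{tour} when there is no closed trail. We identify tours with Eulerian trails from $s$ to $t$.

\begin{lemma}\label{lem:network}
  Let $G$ be a finite group. Given a $G$-labeled graph and two vertices, one can decide in logarithmic space whether an Eulerian trail joins them. If so, one can compute in logarithmic space a $G$-labeled network whose tours have exactly the same labels as these trails, together with one of its tours.
\end{lemma}

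\begin{proof}
  Existence depends only on degrees and connectivity, and undirected connectivity can be decided in logarithmic space~\cite{Reingold}. Assume that a trail exists. All edges added below have label $1$ in both directions. Attach new vertices $s$ and $t$ to the two given vertices by pendant edges, and delete the isolated vertices.

  Every remaining original vertex has even degree, say $2d$. We replace it by a gadget. Extend its half-edges into wires numbered $1,\dots,2d$. For each pair $i<j$, in lexicographic order, let wires $i$ and $j$ pass through a common new vertex of degree four. Finally, join the far ends of wires $2i-1$ and $2i$ for each $i\leq d$. At each new vertex, the two wires may be swapped or not. By selection sort, these choices realize every permutation of the wires. Hence, every pairing of the $2d$ half-edges is realized by trails that cover the gadget, and Eulerian trails lift to the new graph. Conversely, erasing the new edges from a tour gives an Eulerian trail of the original graph with the same label.

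  To find a tour, choose the transitions arbitrarily. The resulting trails can be followed in logarithmic space. Consider the connected graph whose nodes are these trails, and whose edges are the inner vertices that lie on two of them. We compute a spanning tree by keeping the edges whose ends are not connected by earlier edges. Then, we change the transition at each vertex kept. Each change merges two trails, so the outcome is a tour.
\end{proof}

\noindent
{\bf Differences.} Let $\sigma,\tau$ be two tours of a labeled network. Split each inner vertex at which they agree according to their common transition, and suppress the resulting vertices of degree two. This yields a network $\sigma\diff\tau$. Its inner vertices are those at which $\sigma$ and $\tau$ differ. Its edges are common subtrails of $\sigma$ and $\tau$, whose labels they inherit. Its tours are the tours of the original network that agree with $\tau$ wherever $\sigma$ does.

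We say that a network has \emph{width at most $w$} if its inner vertices can be listed as $v_1,\dots,v_n$ so that, for every $i$, at most $w$ edges have exactly one end in $\{v_1,\dots,v_i\}$. Up to the treatment of $s$ and $t$, this is the usual cutwidth.

\smallskip
\noindent
{\bf Points.} A tour $\sigma$ passes twice through each of the $n$ inner vertices. We number these passages $1,\dots,2n$ from left to right, starting on the side of $s$, and call them the \emph{points} of $\sigma$. Each point has a left half-edge and a right half-edge, which $\sigma$ pairs together. The \emph{span} of an inner vertex is the interval $[x,x']$, where $x<x'$ are its two points. The \emph{inner edges} of an interval are the edges of $\sigma$ between its consecutive points. A \emph{directed point} is a point with a direction, rightward or leftward. Its half-edges are called \emph{rear} and \emph{front}, according to this direction.

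\section{Finite groups}\label{sec:groups}

We now prove that \eul{G} is in \NL{} for every finite group $G$. We first set up the pumping argument that we use to modify a tour without changing its label.

\subsection{Preliminaries}

Fix a network, a reversible labeling $\lambda$ in a finite group $G$, and a tour $\sigma$. A \emph{track} is a nonempty interval of points with a direction. Its \emph{entry} is the rear half-edge of its first point, and its \emph{exit} is the front half-edge of its last point. Two tracks are \emph{disjoint} if they share no point. They are \emph{opposite} if they have the same points and different directions. A \emph{subtrack} keeps the direction of the track that contains it.

An \emph{$r$-layer} is a sequence of $r$ pairwise disjoint tracks. A \emph{switch} of this layer is a change of transitions at some vertices, possibly none, with two properties. First, both points of each changed vertex lie in the layer. Second, after the change, the inner edges of the tracks are partitioned into $r$ trails, each leading from an entry to an exit.

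A sequence $L_1,\dots,L_h$ of $r$-layers is a \emph{stack} of height $h$ if there are pairwise disjoint tracks $J_1,\dots,J_r$, called \emph{columns}, with the following property. For each $j$, the $j$-th tracks of $L_1,\dots,L_h$ are pairwise disjoint subtracks of $J_j$, and $J_j$ meets them in this order. For $i<k$, let $J_j[i,k]$ be the trail that follows $J_j$ from the first point of its track in $L_i$ to the first point of its track in $L_k$. We set
\[
  p(r)=(r!\,|G|^r)^2+1.
\]

\begin{proposition}\label{prop:pump}
  Consider a stack of $r$-layers of height $p(r)$, and a switch of each layer. There exist $i<k$ such that performing the switches of $L_i,\dots,L_{k-1}$ yields a tour with the same label as $\sigma$. This tour is obtained from $\sigma$ by replacing each $J_j[i,k]$ with a trail that is attached to the rest of $\sigma$ in the same way.
\end{proposition}

\begin{proof}
  Let $1\leq m<p(r)$. After the switch of $L_m$, the edges of the trails $J_j[m,m+1]$ are partitioned into trails $W_1,\dots,W_r$. Here, $W_j$ leads from the $j$-th entry of $L_m$ to the $\pi(j)$-th entry of $L_{m+1}$, for some permutation $\pi$. Let $b_m$ be the permutation $(g,j)\mapsto(g\lambda(W_j),\pi(j))$ of $G\times\{1,\dots,r\}$. Define $a_m$ in the same way when the switch is not performed. These permutations belong to the wreath product of $G$ with the symmetric group on $r$ letters, which has order $r!\,|G|^r$. We compose them from left to right.

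  Two of the $p(r)$ pairs $(a_1\cdots a_{m-1},\,b_1\cdots b_{m-1})$, for $1\leq m\leq p(r)$, are equal. This gives $i<k$ such that $a_i\cdots a_{k-1}$ and $b_i\cdots b_{k-1}$ are both the identity. Hence, every $J_j[i,k]$ has label $1$. Moreover, once the switches of $L_i,\dots,L_{k-1}$ are performed, the edges of these trails are partitioned into $r$ trails of label $1$, and the $j$-th of them leads from the $j$-th entry of $L_i$ to the $j$-th entry of $L_k$. Thus, we obtain a tour. Since $\lambda$ is reversible, its label is that of $\sigma$, whichever way $\sigma$ runs through each column.
\end{proof}

We shall build stacks inside tracks that may be opposite to each other. The next lemma deals with the resulting overlaps.

\begin{lemma}\label{lem:sep}
  Let $T_1,\dots,T_r$ be distinct tracks, any two of which are disjoint or opposite, and let $n\geq(r+1)(h+1)$. For each $j$, let $I_j^1,\dots,I_j^n$ be pairwise disjoint subtracks of $T_j$, met in this order. Then, $h$ consecutive tuples among the $(I_1^m,\dots,I_r^m)$ form a stack.
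\end{lemma}

\begin{proof}
  Consider two opposite tracks $T_j$ and $T_k$, with $T_j$ rightward. As $m$ increases, $I_j^m$ moves to the right and $I_k^m$ moves to the left. Discard the least index $m$, if any, for which $I_j^m$ is not entirely to the left of $I_k^m$. For all later indices, $I_j^m$ is entirely to the right of $I_k^m$. Thus, over a range of indices that avoids the discarded one, the union of the $I_j^m$ lies entirely on one side of the union of the $I_k^m$. We discard at most $r$ indices in total, so some range of $h$ consecutive indices avoids them all.
\end{proof}

\subsection{Tours that differ by a network of bounded width}

Our main structural result compares an unknown tour with an arbitrary reference tour.

\begin{theorem}\label{thm:width}
  For every finite group $G$, there is an integer $w$ with the following property. Let $\tau$ be a tour of a $G$-labeled network, and let $g$ be the label of some tour. Then, there is a tour $\sigma$ with label $g$ such that $\sigma\diff\tau$ has width at most $w$.
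\end{theorem}

We derive the algorithm from this statement first, and prove the statement afterwards.

\begin{theorem}\label{thm:group}
  For every finite group $G$, the problem \eul{G} is in \NL.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:network}, we may assume that the input consists of a network, a tour $\tau$ and a target $g\in G$. Points refer to $\tau$ in this proof. We add points $0$ and $2n+1$ for $s$ and $t$, with a dummy half-edge to the left of $0$ and another to the right of $2n+1$. The \emph{ports} of an interval $[x,y]$ are the left half-edge of $x$ and the right half-edge of $y$.

  The algorithm stores at most $w+4$ pairwise disjoint intervals, whose points are said to be \emph{processed}. It also stores a perfect matching of their ports, and an element of $G$ for each ordered pair of matched ports. This takes logarithmic space. Initially, the intervals are $[0,0]$ and $[2n+1,2n+1]$, and the two ports of each are matched with label $1$. There are two nondeterministic moves.
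  \begin{enumerate}
    \item Choose an inner vertex with no processed point, and a transition at this vertex. Add its two points as singleton intervals. Match the four new ports according to the transition, with label $1$.
    \item Choose intervals $[x,y]$ and $[x',y']$ such that $y<x'$, no point between them is processed, and the ports facing each other are not matched together. Replace them with $[x,y']$. Join these two ports by the subtrail of $\tau$ from $y$ to $x'$, and update the matching and its labels.
  \end{enumerate}
  The algorithm accepts when the only interval is $[0,2n+1]$ and the label stored from its left port to its right port is $g$.

  Both moves preserve the following invariant. One can choose transitions at the inner vertices that have a processed point, using that of $\tau$ when the other point is unprocessed, so that the inner edges of the intervals are partitioned into trails joining matched ports, with the stored labels. For the second move, note that each newly processed point belongs to a vertex that either had no processed point or already used the transition of $\tau$. Hence, acceptance implies that some tour has label $g$.

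  Conversely, let $\sigma$ be given by Theorem~\ref{thm:width}, and let $v_1,\dots,v_k$ be an order witnessing the width of $\sigma\diff\tau$. Apply the first move to $v_1,\dots,v_k$ in turn, with the transitions of $\sigma$. Apply the second move along each edge of $\sigma\diff\tau$ as soon as both its ends are processed. This is allowed because $\sigma$ has no closed trail. Just before $v_{i+1}$ is added, the ports are the two dummy ones, and one for each edge leaving $\{s,t,v_1,\dots,v_i\}$ in $\sigma\diff\tau$. There are at most $w+4$ ports, so the bound on the number of intervals is respected. This run accepts.
\end{proof}

Running the algorithm for each $g\in G$ gives the set of all labels in polynomial time, and hence also the subgroup that they generate. An accepting path in the configuration graph yields a trail with the requested label.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
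  By~\eqref{eq:rev}, we may assume that the labeling is reversible. We call a tour with label $g$ a \emph{solution}. Choose a solution that differs from $\tau$ at as few vertices as possible, and replace the network by the difference of these two tours. By minimality, we now have the following property:
  \begin{equation}\label{eq:rigid}
    \text{every solution differs from $\tau$ at every inner vertex.}
  \end{equation}
  We prove that a network which has a solution and satisfies~\eqref{eq:rigid} has bounded width. Throughout, \emph{bounded} means bounded by a function of $|G|$. To \emph{reset} a vertex is to give it the transition of $\tau$. We start with a restriction that applies to all solutions.

  \begin{lemma}\label{lem:spans}
    There is a bounded integer $q\geq1$ such that no solution has $q$ vertices with pairwise disjoint spans.
  \end{lemma}

  \begin{proof}
    Fix a solution and a family of vertices with pairwise disjoint spans. Consider one of these vertices $c$, with span $C=[x,x']$. By~\eqref{eq:rigid}, there are two cases.

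    Suppose first that $\tau$ pairs the left half-edges of $x$ and $x'$. Resetting $c$ reverses the subtrail between $x$ and $x'$, so it is a switch of the $1$-layer $C$. If there were $p(1)$ such vertices, Proposition~\ref{prop:pump} would yield a solution that agrees with $\tau$ at some vertex, contradicting~\eqref{eq:rigid}.

    Otherwise, $\tau$ pairs the right half-edge of $x$ with the left half-edge of $x'$. Resetting $c$ then bypasses $C$ and turns its inner edges into a closed trail. Some vertex $d$ has exactly one point in $C$, for otherwise $\tau$ would have a closed trail made of inner edges of $C$. Let $y$ be the other point of $d$, and let $H$ be the least interval containing $C$ and $y$. Resetting $d$ as well inserts the closed trail into the passage at $y$. Hence, resetting $c$ and $d$ is a switch of the $1$-layer $H$. It is also a switch of the $2$-layer $(C,\{y\})$, for any choice of directions.

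    Let $n$ be the number of vertices of the second kind. By Proposition~\ref{prop:pump} and~\eqref{eq:rigid}, no $p(1)$ of the intervals $H$ are pairwise disjoint. By the piercing property, some point $z$ lies in at least $n/p(1)$ of them. At most one of the corresponding spans contains $z$, and at least half of the others lie on the same side of $z$, say on the left. Their points $y$ are distinct and satisfy $y\geq z$. If there are more than $(p(2)-1)^2$ such spans, the Erd\H{o}s--Szekeres theorem gives $p(2)$ of them whose points $y$ are monotone. The layers $(C,\{y\})$ then form a stack, with one column on each side of the gap just before $z$. Again, Proposition~\ref{prop:pump} contradicts~\eqref{eq:rigid}. Thus, $n$ is bounded.
  \end{proof}

  We now fix a solution $\sigma$, to which all points refer. Two spans that intersect have a common inner edge. Hence, Lemma~\ref{lem:spans} and the piercing property give a set $F_0$ of fewer than $q$ edges that contains an inner edge of every span. Let $F\supseteq F_0$ be a set of edges. A \emph{lane} of $F$ is a maximal track with no inner edge in $F$. There are at most $2(|F|+1)$ lanes, and any two are disjoint or opposite. No lane contains both points of a vertex. For directed points $u$ and $v$, we write $u\prec v$ when they lie on the same lane, with the direction of that lane, and $u$ comes strictly before $v$. We then write $[u,v]$ for the subtrack from $u$ to $v$.

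  Let $u$ be a directed point. By~\eqref{eq:rigid}, there is a unique way to direct the other point of the same vertex so that, calling it $u^*$, the three transitions at this vertex are as follows:
  \begin{itemize}
    \item $\sigma$ pairs the rear of $u$ with the front of $u$, and likewise for $u^*$;
    \item $\tau$ pairs the two rear half-edges, and pairs the two front half-edges;
    \item the \emph{third transition} pairs the rear of each of $u,u^*$ with the front of the other.
  \end{itemize}
  Note that $u^{**}=u$. We call $\{u,u^*\}$ a \emph{node}. Each inner vertex has two nodes, and each node lies on two distinct lanes. Let $D_F$ be the digraph on the nodes in which each lane forms a directed path, with one arc for each of its inner edges. If $F'\supseteq F$, then $D_{F'}$ is obtained from $D_F$ by deleting the arcs that come from edges of $F'$. The core of the proof is the following lemma.

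  \begin{lemma}\label{lem:acyclic}
    There is a set $F\supseteq F_0$ of bounded size such that $D_F$ is acyclic.
  \end{lemma}

  Let us see why this implies the theorem. Take a topological order of $D_F$, and list the inner vertices according to the earlier of their two nodes. An initial segment $X$ of this list is the set of vertices that have a node in some initial segment $Z$ of the topological order. Since $Z$ meets each lane in a prefix, the points of $X$ form a union of at most $2(|F|+1)$ intervals. Thus, at most $4(|F|+1)$ edges have exactly one end in $X$, and the width is bounded.

  \smallskip

  We prove Lemma~\ref{lem:acyclic} in two stages, treating first the cycles that use few lanes. A \emph{ring} of length $r$ for $F$ is a cyclic sequence of pairs $u_j\prec v_j$, indexed by $j\in\mathbb{Z}/r\mathbb{Z}$, such that $u_{j+1}=v_j^*$. No ring has length one. Cutting a directed cycle of $D_F$ wherever it changes lanes gives a ring. Moreover,
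  \begin{equation}\label{eq:short}
    \text{if a ring uses a lane twice, then some shorter ring uses only lanes of that ring.}
  \end{equation}
  Indeed, suppose that the pairs of indices $i\neq j$ lie on one lane. Then $u_i\prec v_j$ or $u_j\prec v_i$, say the former. The pair $(u_i,v_j)$, followed by the pairs of indices $j+1,\dots,i-1$, is a shorter ring.

  \begin{lemma}\label{lem:rings}
    For every $r\geq1$, there is a set $F\supseteq F_0$, whose size is bounded by a function of $|G|$ and $r$, that has no ring of length at most $r$.
  \end{lemma}

  \begin{proof}
    We use induction on $r$. For $r=1$, take $F_0$. Assume that $F$ has no ring of length less than $r$. By~\eqref{eq:short}, each ring of length $r$ uses $r$ distinct lanes. The \emph{color} of a point is the label of the prefix of $\sigma$ that ends there. The \emph{type} of a ring records the lanes and the colors of all $u_j$ and $v_j$. The number of types is at most $(2(|F|+1)|G|^2)^r$. Hence, it suffices to fix a type and to find a set of edges, of size bounded in terms of $|G|$ and $r$, that contains an inner edge of some track $[u_j,v_j]$ of every ring of this type. We then add all these sets to $F$.

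    Consider two rings of this type, with pairs $(u_j,v_j)$ and $(u'_j,v'_j)$. We claim that
    \begin{equation}\label{eq:mono}
      v_j\prec v'_j \quad\text{implies}\quad u_{j+1}\prec u'_{j+1}.
    \end{equation}
    Otherwise, $u'_{j+1}\prec u_{j+1}$. The tracks $[v_j,v'_j]$ and $[u'_{j+1},u_{j+1}]$ are disjoint. Each has ends of equal color, so it has label $1$ in both directions. Reset the vertices of $v_j$ and $v'_j$. The trail arriving at the entry of either track now runs backward through the other track, and then leaves by the exit of the first. We have exchanged two subtrails of label $1$, and so we obtain a solution. This contradicts~\eqref{eq:rigid} and proves~\eqref{eq:mono}.

    Order the rings of our type coordinatewise, along the lanes. By~\eqref{eq:mono}, the coordinatewise minimum of two such rings is again a ring of this type. We say that the ring with pairs $(u'_j,v'_j)$ is \emph{above} the ring with pairs $(u_j,v_j)$ when $v_j\prec u'_j$ for all $j$. The rings above a given ring are closed under minimum. Assuming that the type occurs, let $R_1$ be its least ring. Let $R_{m+1}$ be the least ring above $R_m$, as long as there is one.

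    This sequence has fewer than $(r+1)(p(r)+1)$ terms. Otherwise, by Lemma~\ref{lem:sep}, the tracks $[u_j,v_j]$ of $p(r)$ consecutive rings form a stack. In one of its layers, reset the $r$ vertices of the ring. The trail entering at $u_j$ passes to $v_{j-1}$, runs backward to $u_{j-1}$, passes to $v_{j-2}$, and leaves by the exit of the track of index $j-2$. These $r$ trails cover all inner edges of the layer, so we have a switch. Proposition~\ref{prop:pump} then contradicts~\eqref{eq:rigid}.

    For every $m$ and $j$, select the two edges of $\sigma$ at the point $v_j$ of $R_m$. Let $R$ be any ring of our type, and let $m$ be the largest index such that $R\geq R_m$. Then $R$ is not above $R_m$. Thus, for some $j$, the $j$-th track of $R$ contains the point $v_j$ of $R_m$. This track has at least two points, so one of its inner edges was selected.
  \end{proof}

  Let $\ell=2q$, and let $F$ be given by Lemma~\ref{lem:rings} for $r=\ell$. From now on, lanes are those of $F$. For a set $\Ss$ of lanes, let $D_\Ss$ be the union of their paths in $D_F$. By~\eqref{eq:short}, this digraph is acyclic whenever $|\Ss|\leq\ell$. A directed path of $D_\Ss$ is \emph{full} if it has an arc on every lane of $\Ss$.

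  \begin{lemma}\label{lem:full}
    Let $\Ss$ be a set of $\ell$ lanes. There is a set of edges of bounded size such that every full path of $D_\Ss$ has an arc coming from one of these edges.
  \end{lemma}

  \begin{proof}
    Number the nodes of $D_\Ss$ in a topological order. The \emph{range} of a directed path is the interval between the numbers of its ends. Let $h=q\,p(\ell)$ and $n=(\ell+1)(h+1)$. Suppose first that no $n$ full paths have pairwise disjoint ranges. Then, fewer than $n$ integers meet the ranges of all full paths. For each such integer $z$, select the arcs whose range contains $z$. There are at most two on each lane, and every full path uses a selected arc. This gives the desired set.

    We show that the other case cannot occur. Assume that $n$ full paths have pairwise disjoint ranges. Each range cuts out a nonempty subtrack of each lane of $\Ss$. By Lemma~\ref{lem:sep}, the subtracks cut out by $h$ of these ranges form a stack. Number its columns $J_1,\dots,J_\ell$ from left to right along $\sigma$, and divide it into $q$ consecutive stacks of height $p(\ell)$.

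    Fix $i\leq q$ and a layer of the $i$-th stack. We construct a switch of this layer after which the trails entering on columns $2i-1$ and $2i$ pass through a common vertex. The full path associated with the layer meets the lanes of these two columns. Take a shortest subpath $P$ that goes from a node of one of these lanes, say $a$, to a node $z$ of the other, say $b$. No node of $P$ other than $z$ lies on $b$. Extend $P$ backward along $a$ to the entry of the layer. At each node where the extended path changes lanes before reaching $z$, give the corresponding vertex its third transition.

    Both points of each changed vertex lie in the layer, on the two lanes of its node. Under the transitions of $\sigma$ and the third transitions, a trail that arrives at a node by a rear half-edge leaves it by a front half-edge. Hence, inside the layer, trails follow the arcs of the acyclic digraph $D_\Ss$ from entries to exits. We therefore have a switch. The trail entering on $a$ follows $P$, and it reaches $z$ on the lane of $z$ other than $b$. The track on $b$ contains no point of a changed vertex, so the trail entering on $b$ stays on $b$ and passes through $z$ as well. This is the required switch.

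    Apply Proposition~\ref{prop:pump} to each of the $q$ stacks. The resulting modifications involve disjoint parts of the columns, so we can perform them all. We obtain a solution $\sigma'$, in which each column $J_j$ has been replaced by a trail $J'_j$ occupying the same place in the tour. Consider the first layer whose switch is performed in the $i$-th stack. The trails that enter this layer on columns $2i-1$ and $2i$ are parts of $J'_{2i-1}$ and $J'_{2i}$. Hence, some vertex has one passage in $J'_{2i-1}$ and the other in $J'_{2i}$. For $i=1,\dots,q$, these vertices have pairwise disjoint spans in $\sigma'$. This contradicts Lemma~\ref{lem:spans}.
  \end{proof}

  We can now prove Lemma~\ref{lem:acyclic}. Let $F'$ be the union of $F$ and of the sets given by Lemma~\ref{lem:full} for all sets $\Ss$ of $\ell$ lanes. Its size is bounded. A directed cycle of $D_{F'}$ would be a cycle of $D_F$, and so it would have arcs on more than $\ell$ lanes of $F$. Follow it until exactly $\ell$ lanes have been used. We get a full path for these lanes, none of whose arcs comes from $F'$. This contradicts the definition of $F'$. Thus, $D_{F'}$ is acyclic, which completes the proof of the theorem.
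\end{proof}

\section{Finite monoids}\label{sec:monoids}

We turn to arbitrary finite monoids. The tractable cases are reduced to groups after the removal of a bounded number of edges. For this, we need a version of Theorem~\ref{thm:group} with several trails.

\subsection{Preliminaries}

The following proposition is the reason why we allowed opposite arcs to carry unrelated labels.

\begin{proposition}\label{prop:several}
  Fix a finite group $G$ and an integer $k\geq1$. Given a $G$-labeled graph, vertices $s_1,t_1,\dots,s_k,t_k$ and elements $g_1,\dots,g_k\in G$, one can decide in \NL{} whether the edges can be partitioned into trails $P_1,\dots,P_k$ such that $P_i$ goes from $s_i$ to $t_i$ and has label $g_i$.
\end{proposition}

\begin{proof}
  For each $i<k$, add an edge $f_i$ between $t_i$ and $s_{i+1}$. We label the new graph in the symmetric group on $G\times\{1,\dots,k\}$. An original arc with label $g$ acts by $(x,i)\mapsto(xg,i)$. The arc of $f_i$ from $t_i$ to $s_{i+1}$ acts as the transposition of $(g_i,i)$ and $(1,i+1)$. The opposite arc acts as the identity.

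  Consider an Eulerian trail from $s_1$ to $t_k$. Only $f_i$ can raise the second coordinate from $i$ to $i+1$, and it is used once. Hence, the label of the trail maps $(1,1)$ to $(g_k,k)$ if and only if the trail has the form $P_1f_1P_2\cdots f_{k-1}P_k$, where each $P_i$ is as required. We conclude by Theorem~\ref{thm:group}.
\end{proof}

This already handles many regular constraints. A \emph{group language} over an alphabet $A$ is the inverse image of a subset of a finite group under a morphism defined on $A^*$.

\begin{corollary}\label{cor:pol}
  Let $K$ be a finite union of languages $L_0a_1L_1\cdots a_kL_k$, where the $a_i$ are letters and the $L_i$ are group languages. Given a graph whose arcs are labeled by letters or by the empty word, one can decide in \NL{} whether some Eulerian trail between two given vertices spells a word of $K$.
\end{corollary}

\begin{proof}
  One morphism into a finite group recognizes all the $L_i$. Guess a product in the union, arcs on distinct edges with labels $a_1,\dots,a_k$, and an accepting group element for each $L_i$. Delete these edges and apply Proposition~\ref{prop:several}.
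\end{proof}

\begin{remark}
  Let $L$ be a group language containing the empty word. Every language $K$ is covered by finitely many products $La_1L\cdots a_kL$ with $a_1\cdots a_k\in K$. This consequence of a Higman-type lemma is proved by Place and Zeitoun in~\cite[Section~3.1]{PZ}. If $K$ is closed under inserting words of $L$ at arbitrary positions, then it equals the union of these products. Corollary~\ref{cor:pol} thus applies to every such language.
\end{remark}

\subsection{Classification}

An element $e$ of a monoid $M$ is \emph{idempotent} when $ee=e$. It is \emph{central} when $ex=xe$ for all $x\in M$. We write $x^\omega$ for the idempotent power of an element $x$ of a finite monoid.

\begin{theorem}\label{thm:monoid}
  Let $M$ be a finite monoid. If all idempotents of $M$ are central, then \seul{M} is in \NL. Otherwise, \seul{M} is \NP-complete.
\end{theorem}

The condition can be checked on the multiplication table. By a theorem of Almeida~\cite{Almeida}, it describes the least pseudovariety containing the finite groups and the finite commutative monoids. We do not need that theorem. Instead, we separate rare labels from frequent ones, as Amarilli and Paperman~\cite{AP} do for topological sorting under regular constraints.

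\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
  Assume that the idempotents are central, and consider an input with target $m$. We call $a\in M$ \emph{frequent} if it labels at least $|M|$ edges. An edge is \emph{rare} if its label is not frequent. There are fewer than $|M|^2$ rare edges.

  Let $W$ be an Eulerian trail and let $a$ be frequent. We show that $\lambda(W)a^\omega=\lambda(W)$. Among the empty prefix of $W$ and the prefixes ending with an edge labeled $a$, two have the same label. Hence, $W=UXV$, where $\lambda(UX)=\lambda(U)$ and $X$ ends with an edge labeled $a$. Let $f=\lambda(X)^\omega$. We have $\lambda(U)f=\lambda(U)$, so $\lambda(W)f=\lambda(W)$ by centrality. Moreover, $f=ya$ for some $y\in M$. In the finite monoid $fM$, whose identity is $f$, we get $(fy)(fa)=f$. Thus, $fa$ is invertible in $fM$, and $fa^\omega=(fa)^\omega=f$. It follows that $\lambda(W)a^\omega=\lambda(W)fa^\omega=\lambda(W)$.

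  Let $e$ be the product of the $a^\omega$ over all frequent $a$, and let $G$ be the group of units of the monoid $eM$. Every Eulerian trail satisfies $\lambda(W)=\lambda(W)e$. For every frequent $a$, we have $(ea)^\omega=e$, so $ea\in G$. Suppose that $W$ meets the rare edges with labels $b_1,\dots,b_k$ in this order, and that they cut it into trails $P_0,\dots,P_k$. Then,
  \[
    \lambda(W)=g_0b_1g_1\cdots b_kg_k, \qquad\text{where } g_i=e\lambda(P_i)\in G.
  \]
  The algorithm guesses the order and the directions of the rare edges, as well as elements $g_i\in G$ for which this product equals $m$. It deletes the rare edges, replaces each remaining label $a$ by $ea$, and applies Proposition~\ref{prop:several}. There are only finitely many possibilities for $G$ and $k$, so this is an \NL{} algorithm.

  \smallskip

  Assume now that $ev\neq ve$ for some idempotent $e$ and some $v\in M$. The problem is clearly in \NP. At least one of $ev$ and $ve$ differs from $eve$. Exchanging $s$ and $t$ amounts to reversing the multiplication of $M$, so we may assume that $ev\neq eve$. We reduce from 3-SAT.

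  Given a formula with variables $x_1,\dots,x_n$, create vertices $z_0,\dots,z_n$. Join $z_{i-1}$ to $z_i$ by two paths whose edges are labeled $1$, one for the literal $x_i$ and one for $\neg x_i$. The path of a literal has one internal vertex for each occurrence of this literal in the formula. For each clause, join the vertices of its three occurrences by a triangle whose edges are labeled $e$. Finally, add vertices $s,y,t$ and four edges: $sz_0$ and $z_ny$ with label $e$, the edge $yz_0$ with label $v$, and the edge $z_nt$ with label $1$. The target is $ev$.

  An Eulerian trail from $s$ to $t$ begins with an edge labeled $e$. Its label is $eve$ if some edge labeled $e$ comes after $yz_0$, and $ev$ otherwise. Suppose that it is $ev$. The edge $yz_0$ is then traversed from $y$ to $z_0$, since otherwise $yz_n$ would come next. The rest of the trail goes from $z_0$ to $t$ along edges labeled $1$. By parity of degrees, it uses exactly one of the two paths of each variable. Declare the corresponding literals false. If all three literals of a clause were false, the triangle of this clause would be disconnected from $s$ once these paths are removed. This is impossible, because the triangle is traversed before them. Hence, the formula is satisfied.

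  Conversely, take a satisfying assignment. Let $Q$ be the trail from $z_0$ to $t$ made of the paths of the false literals and the edge $z_nt$. Remove the edges of $Q$ and the edge $yz_0$. The remaining edges form a connected graph, since every triangle meets the path of a true literal. Its only vertices of odd degree are $s$ and $y$. An Eulerian trail of this graph from $s$ to $y$, followed by $yz_0$ and by $Q$, has label $ev$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For every finite group, the labels of the Eulerian trails of an undirected graph can be computed in polynomial time, because each is attained by a modification of bounded width of any fixed tour. For symmetric labelings in a finite monoid, centrality of the idempotents marks the boundary between \NL{} and \NP-completeness. The exponent of our algorithm depends on the group, and we do not know whether the problem is fixed-parameter tractable in $|G|$. Another natural question, which we leave open, concerns \emph{directed} graphs. There, the third transition used in Lemma~\ref{lem:full} is not available. By the reduction of Proposition~\ref{prop:several}, a directed version of Theorem~\ref{thm:group} would contain the edge-disjoint paths problem in Eulerian digraphs, whose solution by Cavallaro, Kawarabayashi and Kreutzer~\cite{CKK} rests on a deep structural analysis.

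\begin{thebibliography}{99}

\bibitem{Almeida}
J.~Almeida.
\newblock Some pseudovariety joins involving the pseudovariety of finite groups.
\newblock \emph{Semigroup Forum}, 37, 1988.

\bibitem{AP}
A.~Amarilli and C.~Paperman.
\newblock Topological sorting with regular constraints.
\newblock In \emph{ICALP}, 2018.

\bibitem{CKK}
D.~Cavallaro, K.~Kawarabayashi, and S.~Kreutzer.
\newblock Edge-disjoint paths in Eulerian digraphs.
\newblock In \emph{STOC}, 2024. arXiv:2402.13716.

\bibitem{EMMPW}
I.~Eleftheriadis, R.~McCarty, C.~McFarland, E.~Protopapas, and P.~Wollan.
\newblock Full immersions in Eulerian group-labeled graphs.
\newblock arXiv:2610.40132, 2026.

\bibitem{Huynh}
T.~Huynh.
\newblock The $k$-disjoint paths problem for group-labelled graphs.
\newblock arXiv:2611.34307, 2026.

\bibitem{KK}
K.~Kawarabayashi and Y.~Kobayashi.
\newblock The edge-disjoint paths problem in Eulerian graphs and 4-edge-connected graphs.
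\newblock \emph{Combinatorica}, 35, 2015.

\bibitem{KMM}
D.~Kim, R.~McCarty, and C.~McFarland.
\newblock Graphs whose Eulerian trails have unique labels.
\newblock arXiv:2603.02501, 2026.

\bibitem{Kotzig}
A.~Kotzig.
\newblock Eulerian lines in finite 4-valent graphs and their transformations.
\newblock In \emph{Theory of Graphs (Tihany, 1966)}. Academic Press, 1968.

\bibitem{KV}
O.~Kupferman and G.~Vardi.
\newblock Eulerian paths with regular constraints.
\newblock In \emph{MFCS}, volume~58 of \emph{LIPIcs}, pages 62:1--62:15, 2016.

\bibitem{NNSZ}
M.~N\"agele, C.~N\"obel, R.~Santiago, and R.~Zenklusen.
\newblock Advances on strictly $\Delta$-modular IPs.
\newblock arXiv:2302.07029, 2023.

\bibitem{PZ}
T.~Place and M.~Zeitoun.
\newblock Characterizing level one in group-based concatenation hierarchies.
\newblock arXiv preprint, 2022.

\bibitem{Reingold}
O.~Reingold.
\newblock Undirected connectivity in log-space.
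\newblock \emph{J. ACM}, 55(4), 2008.

\bibitem{RS13}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XIII. The disjoint paths problem.
\newblock \emph{J. Combin. Theory Ser. B}, 63, 1995.

\bibitem{RS21}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XXI. Graphs with unique linkages.
\newblock \emph{J. Combin. Theory Ser. B}, 99, 2009.

\end{thebibliography}

\end{document}
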